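\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\finproof}{\null\hfill\rule{4pt}{5pt}\par\bigskip}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cB}{{\mathcal B}}

\title{A short proof of propagation of chaos for pair-interaction driven master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carlen, Degond and Wennberg proved that chaos is propagated by $N$-particle
jump processes in which a uniformly chosen pair is updated by a fixed Markov
rule. We give a short proof of their theorem, for the same initial data and
the same bounded measurable test functions. The asymptotic error of the
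$k$-particle marginal, over all times, is measured by one number
$u_k\in[0,2]$. A single differentiation in time shows that $u_k/k$ is
nondecreasing, which forces $u_k=0$. No series expansion, coupling,
compactness or restriction to short times is needed. The same computation
gives an explicit bound in total variation.
\end{abstract}

\section{Introduction}
\label{sec_intro}

The subject of this paper is the derivation of a kinetic equation from a
system of $N$ particles which interact two at a time. The law of the system
solves a linear master equation in $N$ variables. It can be replaced by a
nonlinear equation in one variable if any fixed number of particles become
independent as $N\to\infty$. This property is called chaos, and the problem is
to show that it holds at all times if it holds initially. Motivated by models
of animal swarms, Carlen, Degond and Wennberg \cite[Theorem 3.3]{CDW} proved
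this for an arbitrary Markov interaction between uniformly chosen pairs. Their
theorem requires no regularity of the interaction and no rate of convergence
of the initial data.

Several methods lead to results of this kind. That of Kac \cite{Kac} and
McKean \cite{McKean}, which is followed in \cite{CDW}, expands the semigroup
in powers of the generator. One bounds all these powers, passes to the limit
term by term, factorizes the limit by a Leibniz formula, identifies the
kinetic equation, and restarts after a short time. The probabilistic method
\cite{Sznitman, GM} builds the graph of past interactions and couples it with
independent trees. The hierarchy method proves that the marginals converge to
a solution of an infinite hierarchy, and that this hierarchy has only one
solution (see \cite[Section 8]{MM} and \cite{CPW}). One may also compare the
particle generator with that of the nonlinear flow, after estimating the
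derivatives of this flow \cite{MM, MMW}.

Our aim is to prove the theorem of \cite{CDW} without any of these
constructions. We apply the generator once, to a function of $k$ variables,
and subtract the corresponding identity for the kinetic equation. The loss
term goes into an integrating factor. If $u_k$ denotes the largest asymptotic
error of a $k$-particle observable bounded by $1$, discounted by $e^{-2t}$,
the result is
\begin{equation}
\frac{u_k}{k}\le\frac{u_{k+1}}{k+1}.
\label{eq_key}
\end{equation}
Since $0\le u_k\le2$, every $u_k$ vanishes. This gives at once, and for all
times, the convergence of the marginals, their factorization and the
identification of the limit. Beyond elementary calculus and integration, the
only tool is the contraction principle, which provides the solution of the
kinetic equation.

The origin of the ingredients is as follows. The identity for the generator is
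the usual BBGKY computation, found in some form in \cite{Kac, McKean, CDW},
and the treatment of the loss term goes back to Wild \cite{Wild}. The closest
argument we know is due to Lacker \cite{Lacker}. For mean field diffusions, he
bounds the growth of the relative entropy $H_k$ of $k$ particles by a multiple
of $k(H_{k+1}-H_k)$ plus a small error, and iterates this inequality. Such
systems are analyzed through the Yule process in \cite{LYZ, AL}. Our
Lemma~\ref{lem_step} has the same structure. What we add is the choice of the
numbers $u_k$, in which the limit in $N$ precedes the supremum over test
functions. This choice accommodates all chaotic data, for which norms and
relative entropies need not be small, and it reduces the iteration to
(\ref{eq_key}).

Stronger assumptions on the data yield rates. Graham and M\'el\'eard \cite{GM}
obtain one in total variation on path space. Paul, Pulvirenti and Simonella
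\cite{PPS} derive a bound of order $k^2/N$ from the equations for the
correlation errors, and Du \cite{Du} gives an $L^1$ bound for a model with
finite collision rate in terms of the initial relative entropy. The recent
method of Nguyen \cite{Nguyen} avoids hierarchies and allows unbounded rates,
but needs weighted $L^2$ bounds on the data and on the interaction which are
not available in the setting of \cite{CDW}. We recover the known order $k^2/N$
in a few lines, with explicit constants.

Section~\ref{sec_models} describes the processes. Section~\ref{sec_chaos}
contains the theorem and its complete proof. The bound at fixed $N$ is derived
in section~\ref{sec_rate}, and section~\ref{sec_conclusion} concludes.

\section{Pair-interaction processes}
\label{sec_models}

\subsection{Two swarm models}

In the examples of \cite{CDW}, velocities are complex numbers of modulus one.
At the times of a Poisson process of rate $N$, a pair of particles is drawn
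uniformly and its velocities $(v,w)$ are updated. Let $Z$ and $Z'$ be
independent noises with density $g$ on ${\mathbb S}^1$.

\medskip
\noindent{\bf (1) BDG dynamics}, after Bertin, Droz and Gr\'egoire \cite{BDG}.
The new velocities are $Z\,m(v,w)$ and $Z'\,m(v,w)$, where
$m(v,w)=(v+w)/|v+w|$. On the null set $v+w=0$ we leave the pair unchanged.

\medskip
\noindent{\bf (2) Choose the leader (CL) dynamics.} The new pair is $(Zw,w)$
or $(v,Zv)$, each with probability $1/2$.

\subsection{The master equation}

The circle plays no role in the proof, so we let the one-particle space $X$ be
any measurable space and work with measures. We write
$\langle F,\varphi\rangle=\int\varphi\dd F$. Let $\cB_k$ be the set of
measurable functions $\varphi:X^k\to[-1,1]$. For $N\ge k$, we also regard them
as functions of the first $k$ variables on $X^N$. The finite signed measures
on $X^k$ form a Banach space for the norm
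$\|F\|=\sup_{\varphi\in\cB_k}|\langle F,\varphi\rangle|$, which for densities
is the $L^1$ norm.

Let $Q$ be a Markov transition kernel on $X^2$. For $i<j$, the operator
$Q_{(i,j)}$ applies it to the variables $(v_i,v_j)$ of a function, the others
being frozen. Thus $Q_{(i,j)}$ does not increase the supremum norm, and it
fixes every function which involves neither $v_i$ nor $v_j$. A star denotes
the adjoint action on measures.

\begin{definition}
The pair-interaction driven master equation with kernel $Q$ and uniform
selection of pairs is
\begin{equation}
\frac{d}{dt}F_N=L^*F_N,\qquad
L=\frac{2}{N-1}\sum_{1\le i<j\le N}(Q_{(i,j)}-I).
\label{eq_master}
\end{equation}
\end{definition}

Its solution $F_N(t)=e^{tL^*}F_N(0)$ is the law of the jump process at time
$t$. As in \cite{CDW}, the particles are indistinguishable: we assume that
$L^*$, and hence $e^{tL^*}$, preserves the symmetry of measures under
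permutations of the variables. This holds whenever $Q$ commutes with the
exchange of the two particles, as in both examples.

\section{Propagation of chaos}
\label{sec_chaos}

\subsection{Definitions}

We use the notion of chaos of \cite{CDW}, in which test functions need not be
continuous or factorized.

\begin{definition}
Let $f$ be a probability measure on $X$. A sequence of probability measures
$F_N$ on $X^N$ is {\em $f$-chaotic} if each $F_N$ is symmetric and
$\langle F_N,\varphi\rangle\to\langle f^{\otimes k},\varphi\rangle$ as
$N\to\infty$, for every $k\ge1$ and every $\varphi\in\cB_k$.
\end{definition}

Let $Q_+(f,f)$ be the first marginal of $Q^*_{(1,2)}f^{\otimes2}$. The kinetic
equation is
\begin{equation}
\frac{df}{dt}=2\,[\,Q_+(f,f)-f\,],\qquad f(0)=f_0 .
\label{eq_kinetic}
\end{equation}
By a solution we mean a curve of probability measures, continuously
differentiable in norm on $[0,\infty)$, which satisfies (\ref{eq_kinetic}).

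\subsection{The theorem and its proof}

\begin{theorem}[Carlen, Degond and Wennberg]
\label{thm_main}
If $\{F_N(0)\}$ is $f_0$-chaotic, then $\{e^{tL^*}F_N(0)\}$ is $f(t)$-chaotic
for every $t\ge0$, where $f$ is the solution of (\ref{eq_kinetic}).
\end{theorem}

We first check, by the standard argument, that $f$ is well defined.

\begin{lemma}
\label{lem_kinetic}
For every probability measure $f_0$, equation (\ref{eq_kinetic}) has exactly
one solution.
\end{lemma}

\noindent{\bf Proof:} Solutions are the norm-continuous curves of probability
measures which are fixed by the map
$$
({\mathcal T}f)(t)=e^{-2t}f_0+\int_0^t2e^{-2(t-s)}\,Q_+(f(s),f(s))\dd s .
$$
The set of all norm-continuous curves of probability measures is complete for
the distance $\sup_{t\ge0}e^{-6t}\|f(t)-h(t)\|$. It is stable under
${\mathcal T}$, because $({\mathcal T}f)(t)$ is an average of probability
measures. For probability measures $f$ and $h$ we have
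$$
\|Q_+(f,f)-Q_+(h,h)\|\le\|f^{\otimes2}-h^{\otimes2}\|\le2\|f-h\| .
$$
So ${\mathcal T}$ is a contraction, with constant at most
$\int_0^\infty4e^{-8s}\dd s=1/2$. \finproof

The quantity to be estimated is
$$
\Delta_N(t,\varphi)=\langle F_N(t)-f(t)^{\otimes N},\varphi\rangle,
\qquad\varphi\in\cB_k,\quad k\le N .
$$
It is continuously differentiable in $t$, and $|\Delta_N|\le2$. The
interaction of one of the first $k$ particles with a new particle is described
by
$$
A_k\varphi=\frac1k\sum_{i=1}^kQ_{(i,k+1)}\varphi .
$$
Being an average of Markov operators, $A_k$ maps $\cB_k$ into $\cB_{k+1}$.

\begin{lemma}
\label{lem_step}
Let $F_N(0)$ be a symmetric probability measure, $1\le k<N$ and
$\varphi\in\cB_k$. Then
\begin{multline}
|\Delta_N(t,\varphi)|\le e^{-2kt}\,|\Delta_N(0,\varphi)|\\
+\int_0^t2k\,e^{-2k(t-s)}
\Big(|\Delta_N(s,A_k\varphi)|+\frac{2(k-1)}{N-1}\Big)\dd s .
\label{eq_step}
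\end{multline}
\end{lemma}

\noindent{\bf Proof:} We differentiate $f^{\otimes k}$ one factor at a time.
By (\ref{eq_kinetic}) and the definition of $Q_+$, the $i$th factor
contributes $2\langle f^{\otimes(k+1)},Q_{(i,k+1)}\varphi-\varphi\rangle$ to
the derivative of $\langle f^{\otimes k},\varphi\rangle$. Hence
\begin{equation}
\frac{d}{dt}\langle f^{\otimes N},\varphi\rangle
=2k\,\langle f^{\otimes N},A_k\varphi-\varphi\rangle .
\label{eq_df}
\end{equation}
In $\langle F_N,L\varphi\rangle$, the pairs with $k<i<j$ contribute nothing.
Since $F_N(t)$ is symmetric, a pair with $i\le k<j$ contributes the same as
$(i,k+1)$. Hence
\begin{align}
\frac{d}{dt}\langle F_N,\varphi\rangle
&=2k\,\frac{N-k}{N-1}\,\langle F_N,A_k\varphi-\varphi\rangle
+\frac{2}{N-1}\sum_{i<j\le k}\langle F_N,Q_{(i,j)}\varphi-\varphi\rangle
\nonumber\\
&=2k\,\langle F_N,A_k\varphi-\varphi\rangle+r(t),
\label{eq_dF}
\end{align}
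where
$$
r(t)=\frac{2}{N-1}\sum_{i<j\le k}
\langle F_N,\,Q_{(i,j)}\varphi+\varphi-2A_k\varphi\rangle,
\qquad |r(t)|\le\frac{4k(k-1)}{N-1}.
$$
Subtracting (\ref{eq_df}) from (\ref{eq_dF}) gives
$$
\frac{d}{dt}\Delta_N(t,\varphi)+2k\,\Delta_N(t,\varphi)
=2k\,\Delta_N(t,A_k\varphi)+r(t).
$$
We multiply by $e^{2kt}$ and integrate to obtain (\ref{eq_step}). \finproof

\noindent{\bf Proof of Theorem \ref{thm_main}:} Each $F_N(t)$ is symmetric, so
we must show that the numbers
$$
u_k=\sup_{t\ge0,\ \varphi\in\cB_k}\ e^{-2t}\,
\limsup_{N\to\infty}|\Delta_N(t,\varphi)|\ \in[0,2]
$$
are all zero. Fix $k$, $t$ and $\varphi\in\cB_k$, and let $N\to\infty$ in
(\ref{eq_step}). The first term tends to zero because the initial data are
chaotic. The integrand is uniformly bounded, and $A_k\varphi\in\cB_{k+1}$ does
not depend on $N$. By Fatou's lemma for upper limits,
$$
\limsup_{N\to\infty}|\Delta_N(t,\varphi)|
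\le\int_0^t2k\,e^{-2k(t-s)}\,e^{2s}\,u_{k+1}\dd s
\le\frac{k}{k+1}\,e^{2t}\,u_{k+1}.
$$
Therefore, for every $n>k$,
$$
\frac{u_k}{k}\le\frac{u_{k+1}}{k+1}\le\dots\le\frac{u_n}{n}\le\frac2n ,
$$
and $u_k=0$. \finproof

\begin{remark}
In \cite{CDW} the laws $F_N(t)$ have densities with respect to
$\mu^{\otimes N}$, where $\mu$ is the uniform measure on ${\mathbb S}^1$. Then
$f(t)$ has a density too, since $\mu(E)=0$ implies
$f(t)(E)=\lim_N F_N(t)(E\times X^{N-1})=0$. In that case
$Q_+(f,f)(v)=\int Q^*_{(1,2)}f^{\otimes2}(v,w)\dd w$, and (\ref{eq_kinetic})
is the Boltzmann equation of \cite[Theorem 3.3]{CDW}, satisfied in $L^1$.
\end{remark}

\begin{remark}
The order of the supremum and the limit in $u_k$ matters. On the circle, the
densities $\prod_{i\le N}(1+\cos N\theta_i)$ are chaotic with uniform limit,
by the Riemann--Lebesgue lemma. Yet their first marginals stay at $L^1$
distance $2/\pi$ from that limit. An estimate in terms of the norm of the
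initial error would thus not cover all the data allowed in the theorem.
\end{remark}

\begin{remark}
The proof applies to any subsets of the $\cB_k$ which are mapped into one
another by the $A_k$. If $X$ is Polish and the $Q_{(i,j)}$ preserve bounded
continuous functions, we may take the continuous elements of $\cB_k$. This
shows that chaos in the sense of weak convergence is propagated as well. For
$X={\mathbb R}$ and $Q$ a rotation of the pair through a random angle with
even law, this is Kac's theorem \cite{Kac}.
\end{remark}

\subsection{Application to the two swarm models}

Computing $Q_+$ from the update rules, we find that the limit of the BDG
dynamics solves
$$
\frac{\partial f}{\partial t}(v)
=2\int_{{\mathbb S}^1\times{\mathbb S}^1}
g\big(v/m(y,z)\big)\,f(y)\,f(z)\dd y\dd z-2f(v).
$$
For the CL dynamics, $Q_+(f,f)=(f+g\star f)/2$, where $\star$ is convolution
on the circle, and the limit solves $\partial_tf=g\star f-f$.

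\section{An explicit bound at fixed $N$}
\label{sec_rate}

This section is not needed for Theorem \ref{thm_main}. It shows that
Lemma~\ref{lem_step} also gives a rate when the initial error is small in
norm. Let $F_N^{(k)}$ be the marginal of $F_N$ on the first $k$ variables.

\begin{proposition}
Let $N\ge2$ and $\varepsilon\ge0$. Suppose that $F_N(0)$ is a symmetric
probability measure with $\|F_N^{(k)}(0)-f_0^{\otimes k}\|\le\varepsilon k$
for $1\le k\le N$. Then, for $t\ge0$ and $1\le k\le N$,
$$
\|F_N^{(k)}(t)-f(t)^{\otimes k}\|
\le\varepsilon k\,e^{2t}+\frac{k(k+1)}{N-1}\,e^{4t}.
$$
\end{proposition}

\noindent{\bf Proof:} The functions
$$
b_k(t)=\varepsilon k\,e^{2t}+\frac{k(k+1)\,e^{4t}-(k-1)(k-2)}{N-1}
$$
satisfy $b_k(0)\ge\varepsilon k$, $b_N(t)\ge2$ and
\begin{equation}
b_k'+2k\,b_k=2k\Big(b_{k+1}+\frac{2(k-1)}{N-1}\Big).
\label{eq_barrier}
\end{equation}
We show by downward induction on $k$ that $|\Delta_N(t,\varphi)|\le b_k(t)$
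for all $t\ge0$ and $\varphi\in\cB_k$. For $k=N$ this follows from $b_N\ge2$.
If it holds for $k+1$, the right-hand side of (\ref{eq_step}) is at most
$$
e^{-2kt}\,b_k(0)+\int_0^t2k\,e^{-2k(t-s)}
\Big(b_{k+1}(s)+\frac{2(k-1)}{N-1}\Big)\dd s ,
$$
which equals $b_k(t)$ by (\ref{eq_barrier}). The proposition follows since
$(k-1)(k-2)\ge0$. \finproof

\begin{remark}
For $F_N(0)=f_0^{\otimes N}$ we can take $\varepsilon=0$. For each fixed $k$
and $c<1/4$, the error then tends to zero uniformly on $0\le t\le c\log N$.
\end{remark}

\section{Conclusion}
\label{sec_conclusion}

We have reduced the theorem of Carlen, Degond and Wennberg to the monotonicity
of $u_k/k$. Two features of the dynamics are responsible for it: a group of
$k$ particles meets the others at a rate proportional to $k$, and an
interaction does not increase the supremum norm of an observable. The argument
depends on the boundedness of the interaction rate, and its estimates grow
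with time. It therefore does not reach unbounded rates, or the stationary
regime, where \cite{CDW} shows that chaos can fail when the noise is scaled
with $N$.

\end{document}
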